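# An Optimal Approximation Scheme for Matching Interdiction on Planar and Minor-Free Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In maximum matching interdiction, a leader spends a budget on deleting edges so that the heaviest remaining matching is as light as possible. Pan and Schild gave a $(1+\epsilon)$-approximation on planar graphs whose running time is pseudo-polynomial, with degree exponential in $1/\epsilon$. We give a deterministic $(1+\epsilon)$-approximation that runs in time $2^{O(1/\epsilon)}$ times a fixed polynomial in the input length. It allows arbitrary weights and costs, never exceeds the budget, and works on every proper minor-closed class. Under Gap-ETH, the dependence on $\epsilon$ is optimal, even for planar graphs with unit weights and unit costs.

## 1 Introduction

An interdiction problem asks how much damage an adversary with limited resources can do to the optimum of another problem. We study the case in which the adversary deletes edges and the other problem is maximum weight matching. Write $\nu(G)$ for the largest weight of a matching in $G$. The Maximum Matching Edge Interdiction Problem (MMEIP) is the following.

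**Input**: A simple graph $G=(V,E)$, weights $w:E\to\mathbb Z_{\ge0}$, costs $c:E\to\mathbb Z_{\ge0}$, and a budget $B$, with all numbers in binary.

**Output**: A set $I\subseteq E$ of cost at most $B$ for which $\nu(G\setminus I)$ is smallest.

We denote the optimal value by $\mathrm{OPT}$ and the input length by $L$.

### 1.1 Prior work

Zenklusen [24] introduced MMEIP and proved it strongly NP-complete on bipartite graphs. He gave a constant-factor approximation for unit weights. For bounded treewidth he gave a pseudo-polynomial algorithm, which scaling turns into a fully polynomial approximation scheme. The degree of its running time is exponential in the treewidth. Dinitz and Gupta [5] obtained a constant factor for arbitrary weights by dualizing the follower's problem.

Pan and Schild [21] proved that MMEIP is strongly NP-complete on planar graphs. They also combined Zenklusen's algorithm with Baker's technique [2] to get a $(1+\epsilon)$-approximation on planar and apex-minor-free graphs. Their running time contains the factor $B\cdot(w(E)+1)^{2^{O(1/\epsilon)}}$. Scaling the weights reduces the base of this power but leaves the exponent. We know of no faster scheme.

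### 1.2 Our contributions

| | Graph class | Time for a $(1+\epsilon)$-approximation |
|---|---|---|
| Pan and Schild [21] | planar | $(w(E)+1)^{2^{O(1/\epsilon)}}\,\mathrm{poly}(B,L)$ |
| **Theorem 1.1** | any proper minor-closed class | $2^{O(1/\epsilon)}L^{O(1)}$ |
| **Theorem 1.2** | planar, unit weights and costs | no $2^{o(1/\epsilon)}L^{O(1)}$ under Gap-ETH |

**Theorem 1.1.** Fix a graph $H$. There is a deterministic algorithm that, given $\epsilon\in(0,1)$ and an instance of MMEIP on an $H$-minor-free graph, returns a set $\widehat I$ with
$$c(\widehat I)\le B\qquad\text{and}\qquad \nu(G\setminus\widehat I)\le(1+\epsilon)\,\mathrm{OPT}$$
in time $2^{O(1/\epsilon)}L^{O(1)}$. The hidden constants depend only on $H$.

**Theorem 1.2.** Assuming Gap-ETH, MMEIP has no approximation scheme with running time $2^{o(1/\epsilon)}L^{O(1)}$, even on planar graphs in which all weights and costs equal $1$.

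Like Dinitz and Gupta, we search for a dual solution to the follower's problem. We do so by dynamic programming over separators of size $O(1/\epsilon)$. To reach time $2^{O(1/\epsilon)}$, we can store only a constant number of bits per separator vertex on average. There are two obstacles.

First, a dual variable with relative error $\epsilon$ takes at least $\log(1/\epsilon)$ bits. We construct a family of decompositions in which most vertices of each separator are stored coarsely, while each fixed vertex is rarely stored coarsely. This refines fractional treewidth-fragility [9]. Variable precision was used for a similar purpose in Euclidean TSP by Kisfaludi-Bak, Nederlof and Węgrzycki [16].

Second, the odd sets of the dual can meet a separator of size $k$ in $k^{\Omega(k)}$ ways. We summarize them by a forest and choose separators on which only $2^{O(k)}$ forests can occur, in the spirit of the Catalan structures of Dorn, Fomin and Thilikos [8].

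Section 2 collects known tools. Section 3 constructs the separators, and Section 4 assembles them into decompositions. Sections 5 and 6 prove Theorems 1.1 and 1.2. Section 7 lists open problems.

## 2 Preliminaries

Let $n=|V|$ and $m=|E|$. For a function $f$ and a set $S$, let $f(S)=\sum_{x\in S}f(x)$. We assume that $G$ has no isolated vertices. A *region* is a subgraph of $G$ without isolated vertices. A graph on a vertex set $X\subseteq V(R)$ is a *rooted minor* of $(R,X)$ if it arises from $R$ by deletions and by contractions that never merge two vertices of $X$. All constants may depend on $H$.

### 2.1 Matching duality

For a multigraph $F$, possibly with loops, let
$$\sigma(F)=\#\{\text{vertices with a loop}\}+\sum_{\text{components }K}\lfloor |K|/2\rfloor ,$$
where $|K|$ counts vertices. Adding an edge increases $\sigma$ by $0$ or $1$.

A *certificate* is a multigraph $Z$ whose edges have nonnegative *heights*. Let $Z_{>t}$ and $Z_{\ge t}$ be the spanning subgraphs formed by the edges of height $>t$ and $\ge t$. Define
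$$\operatorname{val}(Z)=\int_0^\infty\sigma(Z_{>t})\,dt .$$
Raising one height by $\delta$ raises the value by between $0$ and $\delta$.

We say that $Z$ *certifies* a weighted graph $F$ if, for each $uv\in E(F)$, it contains a loop at $u$, a loop at $v$ and an edge $uv$ whose heights sum to at least $w(uv)$. For $y:V(F)\to\mathbb R_{\ge0}$, let $Z(F,y)$ have a loop of height $y_v$ at each vertex $v$, and give each edge $uv$ of $F$ the height $\max(0,w(uv)-y_u-y_v)$. It certifies $F$.

**Proposition 2.1.** If $Z$ certifies $F$, then $\nu(F)\le\operatorname{val}(Z)$. Equality holds for some $Z(F,y)$.

*Proof.* Fix a matching and select the three certifying edges for each of its edges. The selected edges of height $>t$ form a multigraph whose $\sigma$-value equals their number. This number is therefore at most $\sigma(Z_{>t})$. Integrating gives the inequality.

By the matching polytope theorem [10, 3], there are $y,z\ge0$, with $z$ supported on a laminar family of odd sets, such that
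$$y_u+y_v+\sum_{S\ni u,v}z_S\ge w(uv)\ \ \text{for all edges }uv,\qquad \nu(F)=y(V(F))+\sum_S z_S\lfloor|S|/2\rfloor .$$
Put $d_S=\sum_{S'\supseteq S}z_{S'}$. The sets with $d_S-z_S\le t<d_S$ are disjoint, and each non-loop edge of $Z(F,y)_{>t}$ lies inside one of them. Integrating gives $\operatorname{val}(Z(F,y))\le\nu(F)$. ∎

### 2.2 Minor-free graphs

A graph is *$h$-almost embeddable* if, after deleting at most $h$ *apices*, it is the union of a graph $G_0$ embedded in a surface of Euler genus at most $h$ and at most $h$ disjoint *vortices*. Each vortex has its own disc in the surface, whose interior avoids $G_0$. The vortex meets $G_0$ exactly in the vertices $u_1,\dots,u_r$ that lie, in this order, on the boundary of the disc. It has a path decomposition $D_1,\dots,D_r$ of width at most $h$ with $u_i\in D_i$.

In a tree decomposition, an *adhesion set* is the intersection of two adjacent bags. The *torso* of a bag is the graph it induces, with its adhesion sets completed to cliques.

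**Theorem 2.2** ([23]; in this form, [4, Theorem 4]). For every $H$ there is an $h$ such that every $H$-minor-free graph has a rooted tree decomposition whose torsos are $h$-almost embeddable, with the following properties in each torso.

1. The adhesion set toward the parent consists of apices.
2. The non-apex vertices of an adhesion set toward a child lie in one vortex bag, or in one vertex, edge or facial triangle of $G_0$.

The proof in [4] is a constructive reduction to the local structure theorem, and the decomposition can be computed in polynomial time [14, 13]. For planar graphs none of this is needed: take one bag, with no apices or vortices.

**Theorem 2.3.**

1. Graphs with a tree decomposition into $h$-almost embeddable torsos exclude a fixed clique $K_{h'}$ as a minor [15].
2. There are at most $s!\,2^{O(s)}$ simple $K_{h'}$-minor-free graphs on $s$ labelled vertices, and each has $O(s)$ edges [20].

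## 3 Separators in minor-free graphs

Fix the decomposition of Theorem 2.2, with bags $\beta(\tau)$. By turning small vortices into apices, assume $r\ge4$ for every vortex.

For each node $\tau$, add dummy vertices and edges to the embedded part of the torso to obtain a triangulation $T_\tau$, with parallel edges allowed. Leave facial triangles intact. Fill each vortex disc with a *wheel*, consisting of a dummy hub $o$ and the triangles $f_i=ou_iu_{i+1}$, with indices modulo $r$. Every triangle *holds* its corners and all apices, and $f_i$ also holds $D_i$.

Each neighbor $\tau'$ of $\tau$ defines a *branch*: the vertices outside $\beta(\tau)$ that occur on the side of $\tau'$. We give every edge of $G$ a *position* in $T_\tau$ as follows.

- An edge inside $\beta(\tau)$ gets a triangle that holds both its ends.
- All edges with an end in the branch of $\tau'$ get one common triangle that holds $\beta(\tau)\cap\beta(\tau')$.

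Triangles are adjacent if they share a side. A triangle is *empty* for a region $R$ if it is the position of no edge of $R$. A *hole* of $R$ is a connected set of empty triangles in one $T_\tau$, and it *covers* their corners.

Let $q(R,X)$ be the least number of holes and single vertices needed to cover $X\subseteq V(R)$. This quantity is subadditive in $X$. Moreover, $q(R_1,X\cap V(R_1))\le q(R,X)$ whenever $R_1\subseteq R$.

The next lemma adapts the Lipton–Tarjan method [17], using tree–cotree decompositions [11]. Planar separator bounds in terms of the Euclidean norm of vertex costs appear in Djidjev [7]. Given a partition of the triangles, a *border edge* is an edge between triangles of different classes.

**Lemma 3.1.** Let $T$ triangulate a surface of Euler genus $g=O(1)$. Give its vertices lengths $\rho\ge0$ with $\|\rho\|_2\le D$, where $D>0$. Give its triangles masses of total $1$, each at most $1/3$. In polynomial time we can partition the triangles into $O(1)$ classes such that:

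1. each class has mass at most $7/9$, and its complement is a union of $O(1)$ connected sets;
2. the ends of border edges have total length $O(D)$;
3. a vertex of length $0$ meets $O(1)$ border edges.

*Proof.* Fix a root and a shortest path tree. Let $d(v)$ be the length of the root path to $v$, counting both ends. Along a root path, the intervals $J_v=[d(v)-\rho_v,d(v))$ are disjoint and consecutive. The levels $L_t=\{v:t\in J_v\}$ satisfy $\int\rho(L_t)\,dt\le D^2$.

Call a triangle *$t$-far* if all its corners have $d>t$. A *$t$-zone* is a maximal connected set of $t$-far triangles. The triangles that are not $t$-far surround the connected vertex set $\{d\le t\}$, so the complement of a zone is connected or empty. An edge on the boundary of a zone has both ends adjacent to a vertex with $d\le t$, so both ends lie in $L_t$.

Let $t^*$ be the least $t$ at which no zone has mass above $1/2$. By averaging, choose $t_1\in[t^*-D,t^*)$ and $t_2\in[t^*,t^*+D)$ with $\rho(L_{t_1}),\rho(L_{t_2})\le D$. Let $K$ be the $t_1$-zone of mass above $1/2$.

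Take a spanning tree of the dual graph that crosses no edge of the shortest path tree. By Euler's formula, $g$ edges belong to neither tree. The dual tree has maximum degree at most three, so some branch at its centroid has mass in $[2/9,1/2]$. This splits the triangles into connected sets $U_1,U_2$, each of mass at most $7/9$.

The common boundary of $U_1$ and $U_2$ has even degrees and at most $g+1$ edges outside the shortest path tree. It is the sum modulo $2$ of their fundamental cycles. Hence it lies in the union of these edges and at most $2g+2$ root paths.

On each such path, the vertices with $d(v)-\rho_v>t_2$ form a final segment, and all triangles at these vertices lie in one $t_2$-zone. Let $K_1,\dots,K_s$ be those of these zones that lie in $K$. Our classes are
$$\overline K,\qquad K_1,\dots,K_s,\qquad (U_j\cap K)\setminus\textstyle\bigcup_iK_i\quad(j=1,2).$$
Property 1 follows, since the complement of the last class is $U_{3-j}\cup\overline K\cup\bigcup_iK_i$.

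A border edge either has both ends in $L_{t_1}\cup L_{t_2}$ or separates the last two classes. In the second case its ends lie on the root paths and satisfy $d(v)>t_1$ and $d(v)-\rho_v\le t_2$. Their intervals lie in $[t_1-D,t_2+D]$, so each path contributes at most $4D$. This proves property 2. A vertex of length $0$ lies in no level, which gives property 3. ∎

**Proposition 3.2.** Let $R$ be a region and let $\rho,\pi_1,\pi_2,\pi_3:V(R)\to\mathbb Q_{\ge0}$, with $\rho\ne0$. In polynomial time we can partition $E(R)$ into $O(1)$ regions $R_i$ and find $S\subseteq V(R)$, containing every vertex shared by two of them, such that for all $i,j$,
$$\rho(S)=O(\|\rho\|_2),\qquad \pi_j(V(R_i)\setminus S)\le\tfrac14\pi_j(V(R)),\qquad q(R_i,S\cap V(R_i))=O(1).$$

*Proof.* It suffices to treat one mass function $\pi$, with $7/9$ in place of $1/4$. Indeed, apply that case recursively for six rounds per function, setting the mass of earlier separators to zero, and take the union of all separators. If a vertex of a final region lies in this union, it lies in the separator of one of that region's ancestors. So the bound on $q$ is preserved.

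Normalize $\pi(V(R))=1$, skipping functions that vanish. Choose $\tau$ so that every branch has mass at most $1/2$. Move the mass of each vertex to the position in $T_\tau$ of one of its edges in $R$.

Suppose a triangle $f$ receives more than $1/3$. Let $S$ consist of the $O(1)$ vertices of $R$ held by $f$. A component of $R-S$ that sent mass to $f$ lies in one branch. Hence every component has mass at most $2/3$. Group the components into at most two groups of mass at most $2/3$, and assign the edges inside $S$ arbitrarily.

Otherwise apply Lemma 3.1, with length $0$ outside $V(R)$, and partition $E(R)$ by the classes of the positions. Let $S$ consist of the vertices of $R$ that are apices, ends of border edges, or members of a bag $D_j$ for which $f_j$ and $f_{j+1}$ are in different classes. Hubs have length $0$, so there are $O(1)$ such bags. Thus $\rho(S)=O(\|\rho\|_2)$.

All triangles holding a vertex of $(V(R)\cap\beta(\tau))\setminus S$ are in one class, and all edges at a vertex outside $\beta(\tau)$ have the same position. So each vertex outside $S$ lies in only one region, and its mass went to that region's class. Finally, each end of a border edge is a corner of a triangle outside the class of $R_i$, and those triangles form $O(1)$ holes of $R_i$. ∎

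**Proposition 3.3.** If $X\neq\emptyset$, at most $2^{O(|X|)}|X|^{q(R,X)}$ forests are rooted minors of $(R,X)$.

*Proof.* Keep only those nodes $\tau$ whose subtree contains the topmost bag of some vertex of $R$. They give a tree decomposition of $R$. A vertex can be a non-apex only in its topmost bag, so holes at discarded nodes cover nothing in $R$. For each kept child of $\tau$, the triangle of $T_\tau$ assigned to its branch is nonempty.

At each kept node, add a vertex $f^*$ for every empty triangle $f$. Join it to the corners of $f$ in $R$ and to the new vertices of adjacent empty triangles. Call the resulting graph $R^+$.

We claim that its torsos are $O(1)$-almost embeddable. Outside the wheels, the old edges between non-apices are sides of nonempty triangles, and the new edges can be drawn without crossing them. In a wheel, place $f_i^*$ on the boundary of the disc between $u_i$ and $u_{i+1}$. Move the edge $u_iu_{i+1}$ and the new edges within the wheel into the vortex. The bag $D_i\cup\{u_1,f_1^*,u_{i+1},f_i^*,f_{i+1}^*\}$, restricted to existing vertices, serves both $u_i$ and $f_i^*$. This proves the claim, so $R^+$ is $K_{h'}$-minor-free for a constant $h'$.

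Take a cover of $X$ of size $q=q(R,X)$ and a spanning forest on the new vertices of its holes. Attach each vertex of $X$ covered by a hole as a leaf, and leave the others isolated. Outside $X$, repeatedly delete vertices of degree at most one and suppress vertices of degree two. This gives a forest $Y$ with $s\le2|X|$ vertices, at most $q$ components and maximum degree at most six. Hence $|\operatorname{Aut}(Y)|\le s^q720^s$.

For every rooted minor $F$ of $(R,X)$, the graph $F\cup Y$ is a minor of $R^+$. Consider all pairs $(\phi,F)$, where $F$ is such a forest and $\phi:V(Y)\to\{1,\dots,s\}$ is a bijection. By Theorem 2.3, the pair $(\phi(F),\phi(Y))$ takes at most $s!\,2^{O(s)}$ values. Each value has at most $|\operatorname{Aut}(Y)|$ preimages. Dividing by $s!$ gives the bound. ∎

## 4 Decompositions with variable precision

Fix an integer $k\le m$ that exceeds a sufficiently large constant, and let $\Lambda=\lceil\sqrt k\rceil$.

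A *hierarchy* is a rooted tree. Each node $a$ carries a region $R_a$, a set of *terminals* $X_a\subseteq V(R_a)$, and *loads* $\lambda_a:X_a\to\{1,\dots,\Lambda\}$. We require the following.

1. The root carries $G$ and has no terminals. Leaves have $O(1)$ vertices.
2. An internal node $a$ has between $2$ and $b=O(1)$ children, whose regions partition $E(R_a)$.
3. A terminal of $a$ is a terminal in every child containing it. Any other vertex of $R_a$ is a terminal in all children containing it or in none.
4. At every node, $\lambda_a(X_a)=O(k)$ and $q(R_a,X_a)=O(\sqrt k)$.

A hierarchy has fewer than $2m$ nodes. A load will be the number of bits of precision spent on a terminal, and load $\Lambda$ will mean full precision.

Children may share non-terminals, in which case we treat the occurrences as different vertices. Formally, let $R'_a=R_a$ at a leaf. At an internal node, form $R'_a$ from the disjoint union of the children's graphs $R'_i$ by identifying equal terminals. Let $G'$ be the graph obtained at the root. It has the same edges as $G$, and $R'_a$ meets the rest of $G'$ only in $X_a$. A vertex of $G$ is *split* if it has more than one copy in $G'$.

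The *loss* of a vertex is
$$\ell(v)=(\text{number of copies of }v)-1+\sum_{a:\ v\in X_a,\ \lambda_a(v)<\Lambda}2^{-\lambda_a(v)} .$$

**Lemma 4.1.** Given $\mu:V\to\mathbb Q_{\ge0}$, we can find in polynomial time a hierarchy with $\sum_v\ell(v)\mu_v=O(\mu(V)/k)$.

*Proof.* **Construction.** Consider a node $(R,X,\lambda)$ with more than a large constant number of vertices. List its non-terminals as $v_1,v_2,\dots$ by nonincreasing $\mu$. Write $\mu_j$ for $\mu_{v_j}$, with $\mu_j=0$ past the end of the list. Define
$$\gamma(x)=x^2(1+x)^{-5/4},\qquad M=\max_{j\ge1}\gamma(j/k^2)\,\mu_j ,$$
and let $j^*$ attain the maximum. Put $\rho_0=\lambda$ on $X$ and
$$\rho_0(v_j)=\begin{cases}\lceil(k^2/j)^{1/4}\rceil& j\le k^2,\\ (k^2/j)^{3/4}& j>k^2.\end{cases}$$

Apply Proposition 3.2 with $\rho=\rho_0+k/\sqrt{|V(R)|}$, rounded up to rationals within a factor of two. The three mass functions are $\lambda$, the indicator of $\{v_j:j\le2j^*\}$, and the constant $1$.

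The children are the regions $R_i$. The terminals of $R_i$ are its vertices in $X\cup\{v_j\in S:j\le k^2\}$, and each terminal $v$ gets load $\min(\Lambda,2\rho_0(v))$.

**Validity.** Suppose inductively that $\lambda(X)\le C_1k$. The non-terminals contribute $O(k^2)$ to $\|\rho_0\|_2^2$. The terminals contribute at most $\Lambda C_1k\le k^2$, as $k$ is large. Thus $\rho(S)\le C_0k$ for a constant $C_0$ independent of $C_1$. A child has total load at most $2(C_1k/4+C_0k)$, so $C_1=4C_0$ closes the induction.

We also have $|S|\le C_0\sqrt{|V(R)|}$. Hence every child has fewer vertices than $R$, and the recursion ends.

Loads double at each step until they reach $\Lambda$. A terminal of load below $\Lambda$ therefore lies in one of the last $O(\log k)$ separators. There are $O(k/\Lambda)$ other terminals. This gives $q(R,X)=O(\sqrt k)$.

**Loss charged to a node.** We charge to a node the copies and the new terminals created there. Let $v_j\in S$.

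If $j>k^2$, fewer than $b$ extra copies of $v_j$ are created, and $\mu_j\le M/\gamma(j/k^2)=O(M\rho_0(v_j))$.

If $j\le k^2$, put $r=\rho_0(v_j)$. At depth $i$ below the node, $v_j$ is a terminal of at most $b^i$ nodes, with load $\min(\Lambda,2^ir)$. Its total contribution is at most
$$\mu_j\sum_{i\ge1}b^i2^{-2^ir}=O(\mu_j2^{-r})=O(\mu_jr^{-8})=O\big(\mu_j(j/k^2)^2\big)=O(M).$$

So the node is charged $O(M\rho(S))=O(Mk)$. It remains to show that the values $M$ sum to $O(\mu(V)/k^2)$ over all internal nodes.

**A potential.** Let $\psi(x)=1-(1+x)^{-1/4}$ and $\varphi(x)=x\psi(x)$. For a vertex set $U$, define
$$\Phi(U)=\int_0^\infty\varphi\left(\frac{|\{v\in U:\mu_v>\theta\}|}{k^2}\right)d\theta .$$
Since $0\le\varphi'\le1$, adding $v$ to $U$ raises $\Phi$ by at most $\mu_v/k^2$.

Let $U$ and $U_i$ be the non-terminals of the node and of its children. The sets $U_i\setminus S$ are disjoint subsets of $U$. For a fixed $\theta$, let $x$ and $x_i$ be the arguments of $\varphi$ for $U$ and $U_i\setminus S$. As $\psi$ is increasing, $\sum_i\varphi(x_i)\le\varphi(x)$.

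The function $\gamma$ is increasing and satisfies $\gamma(2x)\ge2^{3/4}\gamma(x)$. Hence $\mu_{2j^*}\le2^{-3/4}\mu_{j^*}$. For $\theta\in[2^{-3/4}\mu_{j^*},\mu_{j^*})$, the set $\{v\in U:\mu_v>\theta\}$ therefore has at least $j^*$ elements, all among the first $2j^*$. The second mass function gives $x_i\le j^*/(2k^2)\le x/2$. By concavity of $\psi$,
$$\varphi(x)-\sum_i\varphi(x_i)\ge x\big(\psi(x)-\psi(x/2)\big)\ge\frac{x^2\psi'(x)}2=\frac{\gamma(x)}8\ge\frac{\gamma(j^*/k^2)}8 .$$
Integrating over this range of $\theta$ gives $\Phi(U)-\sum_i\Phi(U_i\setminus S)\ge M/20$.

The sets $U_i\cap S$ contain only vertices $v_j$ with $j>k^2$, and their total $\mu$-weight is $O(Mk)$. Restoring them adds $O(M/k)\le M/40$ to the children's potential. Thus $\Phi(U)-\sum_i\Phi(U_i)\ge M/40$. Summing over the tree,
$$\sum M\le40\,\Phi(V)\le40\,\mu(V)/k^2. \qquad ∎$$

The function $\mu$ that we need depends on the unknown optimum. The multiplicative weights method [1] removes this dependence.

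**Proposition 4.2.** In polynomial time we can find a list of hierarchies over which every vertex has average loss $O(1/k)$.

*Proof.* Every loss is at most $2m$. Start with $\mu=1$ and repeat $J=\lceil2mk\ln n\rceil$ times: apply Lemma 4.1 to obtain losses $\ell_j$, and multiply each $\mu_v$ by $1+\ell_j(v)/(2m)$. Each round multiplies $\mu(V)$ by $1+O(1/(mk))$. At the end,
$$2^{\sum_j\ell_j(v)/(2m)}\le\mu_v\le n\,e^{O(J/(mk))}.$$
Taking logarithms gives $\sum_j\ell_j(v)=O(J/k)$. ∎

## 5 An approximation scheme for maximum matching interdiction on minor-free graphs

Let $k=\lceil C/\epsilon\rceil$ for a large constant $C$. If all edges of positive weight can be deleted within the budget, we are done. Otherwise we try each positive edge weight $W$ as the largest weight that survives an optimal interdiction, and keep the best result. For a given $W$, delete the heavier edges and deduct their cost, skipping $W$ if they are unaffordable. Then discard isolated vertices.

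For the correct $W$, the optimum is unchanged and is at least $W$. If $m\le k$ edges remain, use exhaustive search. Otherwise rescale the weights so that
$$\max_e w(e)=km\le\mathrm{OPT}.$$

Let $\Gamma$ consist of $0$ and the integers $\lceil(1+1/k)^i\rceil$, $i\ge0$, up to the first one that is at least $km$. Then $|\Gamma|=O(k\log m)$. For $0\le x\le km$, let $\bar x$ be the least element of $\Gamma$ that is at least $x$. We have $\bar x\le(1+1/k)x+1$.

### 5.1 The algorithm

For certificates $A,A'$ that contain a set $X$ of terminals, define
$$\Delta_X(A,A')=\int_0^\infty\max_Y\big[\sigma(A_{>t}\cup Y)-\sigma(A'_{>t}\cup Y)\big]\,dt ,$$
where $Y$ ranges over the multigraphs that meet $A$ and $A'$ only in vertices of $X$. This bounds the extra value of using $A$ in place of $A'$ inside any larger certificate. It may be negative.

Fix a hierarchy. Let $R_a^\circ$ be $R_a$ with all edges at split vertices removed. Let $\mathcal F_a$ be the set of forests that are rooted minors of $(R_a^\circ,X_a)$.

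A *state* of $a$ is a certificate consisting of a loop at each terminal, a forest from $\mathcal F_a$, and at most $|X_a|$ pendant edges from terminals to new leaves. Its heights are integers no larger than $\max\Gamma$. In addition, its edges must admit labels from $\{1,\dots,\Lambda\}$, of total at most $3\lambda_a(X_a)$, such that:

- edges labelled $\Lambda$ have heights in $\Gamma$;
- for each $i<\Lambda$, the heights of the $s_i$ edges labelled $i$ are multiples of a common power of two $u_i\in[1,\max\Gamma]$, and they sum to at most $2^{i+1}s_iu_i$.

Each node has a table indexed by pairs $(P,p)$, where $P$ is a state and $p$ is an integer. An entry keeps the cheapest edge set offered to it.

> **Algorithm 1.** For each hierarchy from Proposition 4.2, fill the tables from the leaves up.
>
> 1. At a leaf $a$, try every $I\subseteq E(R_a)$. Add a loop at each vertex of $R_a\setminus I$ and try all heights from $\Gamma$. Whenever the result $A$ certifies $R_a\setminus I$, offer $I$ to $(P,\Delta_{X_a}(A,P))$ for every state $P$.
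> 2. At an internal node $a$, try every choice of filled entries $(P_i,p_i)$ of the children, holding sets $I_i$. For every state $P$, offer $\bigcup_iI_i$ to
> $$\Big(P,\ \sum_ip_i+\Delta_{X_a}\big(\textstyle\bigcup_iP_i,\,P\big)\Big).$$
>
> Among all root entries holding a set of cost at most $B$, return the set whose $p$ is least.

### 5.2 Properties of certificates

Call $A$ and $A'$ *equivalent* on $X$ if, for every $t\ge0$, the graphs $A_{>t}$ and $A'_{>t}$ have loops at the same terminals, partition $X$ into components in the same way, and have corresponding components of the same parity.

**Proposition 5.1.**

1. $\Delta_X$ satisfies the triangle inequality.
2. If $A$ and $A'$ are equivalent, then $\Delta_X(A,A')=\operatorname{val}(A)-\operatorname{val}(A')$.
3. If $A$ and $A'$ differ only in heights, then $\Delta_X(A,A')$ is at most the total absolute difference.
4. Suppose the pairs $A_i,A_i'$ have terminals $X_i$, different pairs share only common terminals, and $X\subseteq\bigcup_iX_i$. Then $\Delta_X(\bigcup_iA_i,\bigcup_iA_i')\le\sum_i\Delta_{X_i}(A_i,A_i')$.
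5. $\Delta_X$ is computable in polynomial time, and it is an integer when all heights are.

*Proof.* Parts 1 and 3 follow from the definition. In part 2, the bracket does not depend on $Y$. For part 4, replace one $A_i$ at a time.

For part 5, fix $t$ and write $F=A_{>t}$ and $F'=A'_{>t}$. The loop term of the bracket is maximized by giving $Y$ loops exactly at the terminals that have loops in $F'$. Components without terminals contribute a constant.

Let $J$ range over the classes of the finest partition of $X$ that is coarser than the partitions induced by $F$ and $F'$. Let $q_J$ be the number of components of $F'$ meeting $J$. Let $d_J$ be the number of vertices in components of $F$ meeting $J$, minus the same number for $F'$. We claim that the rest of the bracket has maximum
$$\sum_J\lfloor(d_J+q_J)/2\rfloor .$$
This value is attained when $Y$ joins the terminals within each component of $F'$ and attaches one leaf to each even component of $F'$ that meets $X$.

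For the upper bound, we may assume that $Y$ makes those joins, because adding them does not change $\sigma(F'\cup Y)$. Consider a component $K$ of $F\cup Y$ that meets $X$. Its terminals form $r$ classes $J$, and they are also the terminals of $s$ components $K'_1,\dots,K'_s$ of $F'\cup Y$. Form a bipartite multigraph on these $r+s$ objects, with one edge for each component of $F'$ that meets them. It is connected, so $r+s-1\le\sum q_J$. Also $|K|-\sum_j|K'_j|=\sum d_J$. Therefore
$$\Big\lfloor\frac{|K|}2\Big\rfloor-\sum_j\Big\lfloor\frac{|K'_j|}2\Big\rfloor\le\frac{s+\sum d_J}2\le\frac12+\sum\frac{d_J+q_J-1}2\le\frac12+\sum\Big\lfloor\frac{d_J+q_J}2\Big\rfloor .$$
The term $\frac12$ can be dropped by integrality. ∎

Call a certificate $Z$ *reduced* if the following hold for every $t>0$.

- Every component of $Z_{>t}$ is odd.
- If $Q_1,\dots,Q_p$, with $p\ge1$, are distinct components of $Z_{>t}$ inside a component $K$ of $Z_{\ge t}$, then $K-\bigcup_iQ_i$ has at most $p-1$ odd components.

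This is a version of the factor-criticality of blossoms.

**Proposition 5.2.** Let $0\le y^0\le\mu$ be functions on the vertices of a weighted graph $F$. Suppose that $w(uv)\le y^0_u+\mu_v$ for both orderings of every edge. Then there is a $y$ with $y^0\le y\le\mu$ such that $Z(F,y)$ is reduced and has value at most $\operatorname{val}(Z(F,y^0))$. All its heights at a vertex $v$ are at most $\mu_v$.

*Proof.* Among all $y$ satisfying the bounds and the value condition, choose one with maximum sum, and let $Z=Z(F,y)$. A non-loop edge at $v$ has height at most $\mu_v-y_v$. This gives the last claim, and it shows that $y_v<\mu_v$ whenever $v$ meets a non-loop edge of positive height.

Take $t$, $K$ and $Q_1,\dots,Q_p$ as in the definition, with $|K|\ge2$. Raise $y$ by a small $\delta>0$ on $\bigcup_iQ_i$. No non-loop height increases, and three things happen.

- The loops add $\delta\sum_i|Q_i|$ to the value.
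- Non-loop edges of height above $t$ in $Q_i$ drop by $2\delta$. This saves $2\delta\lfloor|Q_i|/2\rfloor$ at thresholds above $t$.
- Non-loop edges of height $t$ that touch some $Q_i$ drop by at least $\delta$. At thresholds in $[t-\delta,t)$ this saves at least $\delta d$.

Here
$$d=\lfloor|K|/2\rfloor-\sum_i\lfloor|Q_i|/2\rfloor-\sum_{K'}\lfloor|K'|/2\rfloor\ge0,$$
with $K'$ ranging over the components of $K-\bigcup_iQ_i$.

By the choice of $y$, the value must strictly increase. So $d$ is less than the number of odd $Q_i$. Taking $p=1$ shows that every component of every $Z_{>t}$ is odd, and hence so is every component of every $Z_{\ge t}$. If $o$ of the $K'$ are odd, then $d=(p+o-1)/2\le p-1$, which gives $o\le p-1$. ∎

**Proposition 5.3.** Let $Z$ be reduced, with one loop per vertex and all heights at $v$ at most $\mu_v$. Let $A\subseteq Z$ contain a set $X$, the loops at $X$, and every edge of $Z$ at a vertex of $V(A)\setminus X$. Then $A$ is equivalent on $X$ to a certificate $A^*$ consisting of:

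- the loops at $X$;
- a forest on $X$ that is a rooted minor of $A_{>0}$;
- at most $|X|$ pendant edges.

The edges of $A^*$ can be assigned to terminals, at most three to each, so that an edge assigned to $v$ has height at most $\mu_v$.

*Proof.* Run Kruskal's algorithm on the non-loop edges of $A_{>0}$, in order of decreasing height. Keep a chosen edge if both components it joins contain terminals, and contract it otherwise. The kept edges form a forest on $X$ that connects the same terminals as $A$ at every threshold. Root its trees and assign each edge to its end $v$ farther from the root. If the edge has height $t$, then $v$ is not isolated in $A_{\ge t}$, so $t\le\mu_v$. Assign each loop to its own vertex.

Next we correct the parities. For $t>0$ and a component $C$ of $A_{\ge t}$ that meets $X$, let $N(C,t)$ be the set of vertices of $C$ whose component in $A_{>t}$ contains no terminal. If $|N(C,t)|$ is odd, attach a pendant edge of height $t$ to a terminal of $C$. The non-terminals of a component of $A_{>s}$ that meets $X$ are partitioned by the sets $N(C,t)$ with $t>s$ that it contains. So the result is equivalent to $A$.

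To count the pendant edges, fix $t$ and a component $K$ of $Z_{\ge t}$ that meets $X$. Let $Q_1,\dots,Q_p$ be the components of $Z_{>t}$ in $K$ that meet $X$. Non-terminals of $A$ have all their edges in $A$. Hence each $N(C,t)$ with $C\subseteq K$ is a union of components of $K-\bigcup_iQ_i$. Since $Z$ is reduced, at most $p-1$ of these sets are odd.

Thus the number of pendant edges of height $t$ is at most the drop in the number of components meeting $X$ between $Z_{>t}$ and $Z_{\ge t}$. Terminals with $\mu_v<t$ are isolated in $Z_{\ge t}$. By telescoping, at most $|\{v\in X:\mu_v\ge t\}|$ pendant edges have height at least $t$. We can therefore assign them to distinct terminals in sorted order. ∎

### 5.3 Analysis

The next two theorems prove Theorem 1.1.

**Theorem 5.4 (Approximation guarantee).** Algorithm 1 returns a set $\widehat I$ with $c(\widehat I)\le B$ and $\nu(G\setminus\widehat I)\le(1+O(1/k))\,\mathrm{OPT}$.

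*Proof.* Suppose the entry $(P,p)$ of node $a$ holds $I$. By induction and parts 1 and 4 of Proposition 5.1, some $A$ certifies $R'_a\setminus I$ and satisfies $\Delta_{X_a}(A,P)\le p$. At the root, $P$ is empty, so $\operatorname{val}(A)\le p$. Every matching of $G$ is a matching of $G'$. Hence $\nu(G\setminus I)\le p$ by Proposition 2.1. It remains to exhibit an affordable root entry with small $p$.

*Choosing the hierarchy.* Let $I^*$ be optimal. Choose $y^*$ so that $Z(G\setminus I^*,y^*)$ has value $\mathrm{OPT}$. By optimality, $y^*\le km$. Let $\mu_v$ be $y^*_v$ plus the largest height of a non-loop edge at $v$, if there is one. Then $\mu_v\le km$.

A component with $s\ge2$ vertices satisfies $s\le3\lfloor s/2\rfloor$. Integrating over thresholds gives $\mu(V)\le3\,\mathrm{OPT}$, and so $\sum_v\bar\mu_v=O(\mathrm{OPT})$. By Proposition 4.2, some hierarchy in the list satisfies
$$\sum_v\ell(v)\bar\mu_v=O(\mathrm{OPT}/k).$$

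*Choosing the certificate.* On $G'$, let $y^0$ equal $\mu_v$ on every copy of a split vertex $v$, and $y^*$ elsewhere. Non-loop edges at split vertices now have height $0$, and the other non-loop heights are unchanged. A split vertex has at most $2\ell(v)$ copies, so
$$\operatorname{val}(Z(G'\setminus I^*,y^0))\le\mathrm{OPT}+2\sum_v\ell(v)\mu_v .$$
Apply Proposition 5.2 to obtain a reduced certificate $Z$. Let $\bar Z$ be $Z$ with every height rounded up to $\Gamma$. As $Z$ has at most $3m$ edges,
$$\operatorname{val}(\bar Z)\le(1+1/k)\operatorname{val}(Z)+3m\le(1+O(1/k))\,\mathrm{OPT}.$$

*Choosing the states.* For each node $a$, apply Proposition 5.3 to the part of $Z$ formed by $R'_a\setminus I^*$ and the loops at its vertices. Round the heights of this part, and of its equivalent certificate, up to $\Gamma$. Call the results $A_a$ and $A_a^*$. They remain equivalent, since the rounding only changes which threshold selects each subgraph. The forest of $A_a^*$ lies in $\mathcal F_a$, because non-loop edges at split vertices have height $0$.

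Label each edge of $A_a^*$ with the load of its assigned terminal. For each label $i<\Lambda$ in use, let the $s_i$ edges labelled $i$ have total height $\eta_i$. Let $u_i$ be the largest power of two not exceeding $\max(1,2^{-i}\eta_i/s_i)$, and round these heights down to multiples of $u_i$. The total change is $0$ if $u_i=1$, and at most $2^{-i}\eta_i$ otherwise.

The result is a state $P_a$. If $e_a$ is the total change at node $a$, then
$$\sum_ae_a\le3\sum_v\ell(v)\bar\mu_v=O(\mathrm{OPT}/k).$$

*Following the tables.* Put $\kappa_a=\operatorname{val}(A_a)-\operatorname{val}(A_a^*)$. By Proposition 5.1,
$$\Delta_{X_a}(A_a,P_a)\le\kappa_a+e_a,\qquad\Delta_{X_a}(P_a,A_a)\le-\kappa_a+e_a .$$
At an internal node, $A_a$ is the union of the children's $A_i$, up to repeated loops, which do not affect $\sigma$. Hence
$$\Delta_{X_a}\big(\textstyle\bigcup_iP_i,P_a\big)\le\displaystyle\sum_i(e_i-\kappa_i)+\kappa_a+e_a .$$
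By induction, some entry $(P_a,p_a)$ holds a set of cost at most $c(I^*\cap E(R_a))$ and satisfies
$$p_a\le\kappa_a+e_a+2\sum_{a'\text{ strictly below }a}e_{a'} .$$
At the root, $\kappa_a=\operatorname{val}(\bar Z)$, so $p_a\le(1+O(1/k))\,\mathrm{OPT}$. ∎

**Theorem 5.5 (Runtime guarantee).** Algorithm 1 runs in time $2^{O(k)}L^{O(1)}$.

*Proof.* By Proposition 3.3, $|\mathcal F_a|\le2^{O(k)}k^{O(\sqrt k)}=2^{O(k)}$.

These sets can be listed from the leaves up. A forest in $\mathcal F_a$ comes from a subforest of $R_a^\circ$ by contractions. The non-isolated vertices shared by the children's graphs $R_i^\circ$ are terminals. In each child, perform a maximal set of the contractions that merges no two of its terminals. This leaves a member of $\mathcal F_i$. So it suffices to try one forest per child and to delete, contract or keep each of their $O(k)$ edges.

There are $2^{O(k)}$ ways to attach the pendant edges. There are $2^{O(k)}$ labellings, since the labels are positive integers with sum $O(k)$. Given the units $u_i$, the number of choices for the heights with labels below $\Lambda$ is at most
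$$\prod_i\binom{2^{i+1}s_i+s_i}{s_i}=2^{O(\sum_iis_i)}=2^{O(k)} .$$
There are $O(\sqrt k)$ units and $O(\sqrt k)$ edges labelled $\Lambda$. Together they have
$$(k\log m)^{O(\sqrt k)}\le2^{O(k+(\log\log m)^2)}\le2^{O(k)}m$$
choices. So each node has at most $2^{O(k)}m$ states, and they can be enumerated.

Finally, $|p|$ is polynomially bounded in $m$, each node has $O(1)$ children, and there are polynomially many hierarchies and nodes. Costs are only added and compared. ∎

## 6 Hardness of maximum matching interdiction on planar graphs with unit weights

We reduce from independent set by attaching pendant edges. Zenklusen [24] also used pendant edges, in a reduction from clique. Let $\alpha(F)$ be the independence number of $F$.

**Lemma 6.1.** Let $F$ have $r$ vertices. Form $G$ by attaching a pendant edge to each vertex, and give all edges unit weight and cost. If $\alpha(F)\ge B$, then $\mathrm{OPT}\le r-B$. In all cases,
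$$\mathrm{OPT}\ge r-B+\tfrac12(B-\alpha(F)).$$

*Proof.* Delete the pendant edges at an independent set of size $B$. The other $r-B$ vertices of $F$ cover all remaining edges, which proves the first claim.

Now let $|I|\le B$. Let $U$ be the set of vertices of $F$ whose pendant edges lie in $I$, and let $M$ be a maximal matching of $F[U]\setminus I$. Adding the surviving pendant edges to $M$ gives $\nu(G\setminus I)\ge r-|U|+|M|$.

Remove from $U$ both ends of every edge of $M$ and one end of every edge of $I\cap E(F)$. What remains is independent, so $\alpha(F)\ge|U|-2|M|-(B-|U|)$. The two inequalities give the second claim. ∎

Gap-ETH [6, 18] asserts that, for some $\delta>0$, satisfiable 3-CNF formulas with $s$ clauses cannot be distinguished in time $2^{o(s)}$ from those in which at most $(1-\delta)s$ clauses can be satisfied. We may assume that each variable occurs $O(1)$ times [22]. As in Marx [19], we make the instance planar while preserving an additive gap.

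*Proof of Theorem 1.2.* Create a vertex for each occurrence of a literal. Join two vertices if they belong to the same clause or are complementary. This graph has $O(s)$ edges, and its independence number is the largest number of clauses that can be satisfied simultaneously.

Draw it with $O(s^2)$ crossings. Replace each crossing by the constant-size gadget of Garey, Johnson and Stockmeyer [12], which raises the vertex cover number by exactly $13$. We obtain a planar graph $F$ on $r=O(s^2)$ vertices and a computable number $B$. If the formula is satisfiable, then $\alpha(F)=B$. In the other case, $\alpha(F)\le B-\delta s$.

The graph $G$ of Lemma 6.1 is planar. Its optimum is at most $r-B$ in the first case and at least $r-B+\delta s/2$ in the second. A $(1+\epsilon)$-approximation with $\epsilon=\delta s/(3r)$ distinguishes the cases. Since $1/\epsilon=O(s)$, running time $2^{o(1/\epsilon)}L^{O(1)}$ would contradict Gap-ETH. ∎

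## 7 Conclusion and open problems

Together with earlier work, our results classify the approximation schemes for MMEIP on minor-closed classes.

- A class of bounded treewidth has a fully polynomial scheme [24].
- Every other proper minor-closed class contains all planar graphs. There the best dependence on $\epsilon$ is $2^{\Theta(1/\epsilon)}$, assuming Gap-ETH.
- The class of all graphs has no approximation scheme unless P = NP. This follows from the PCP theorem and the reduction of Section 6 without the crossing gadgets.

Two questions remain. Our hard instances contain odd cycles, and we do not know whether bipartite planar graphs admit a better dependence on $\epsilon$. We also made no attempt to optimize the polynomial factor, and do not know whether time $2^{O(1/\epsilon)}L\,\mathrm{polylog}\,L$ is possible.
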